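# A short construction of smooth star-finite coverings of $c_0(\Gamma)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bernardi, Somaglia and Veselý proved that $c_0(\Gamma)$ has a star-finite covering by Fréchet smooth, centrally symmetric, bounded convex bodies. We give a short proof without induction, which also makes the bodies $C^\infty$ smooth. One formula partitions $c_0(\Gamma)$ into cylinders over finite-dimensional open sets, and each cylinder is then covered separately. In an independent section we shorten the proof of their non-existence theorem for star-finite coverings by balls.

## 1. Introduction

All spaces are real. A family of sets is *star-finite* if each member meets only finitely many others. A *body* is a closed convex set with nonempty interior. A bounded body symmetric about a point $c$ has the form $c+\{p\le 1\}$ for an equivalent norm $p$. It is *Fréchet smooth*, or *$C^\infty$ smooth*, if $p$ has that regularity away from $0$.

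**Theorem 1.** *For every infinite set $\Gamma$, the space $c_0(\Gamma)$ has a star-finite covering by $C^\infty$ smooth, centrally symmetric bodies of diameter at most $4$.*

**Previous results.** A construction of Marchese and Zanco [5] gives a star-finite covering of every Banach space by bounded bodies, as observed in [4]. It does not give smooth bodies. De Bernardi, Somaglia and Veselý [4, Theorem 4.3] proved Theorem 1 with Fréchet smooth, centrally symmetric, bounded bodies. They also showed that $c_0(\Gamma)$ has no star-finite covering by closed balls, and that the same holds for every infinite-dimensional Banach space that is locally uniformly rotund (LUR) or uniformly Fréchet smooth.

More recent work constructs a star-finite tiling of the incomplete space $c_{00}$ by balls [3], and characterizes the normed spaces with locally finite tilings by bounded bodies [2]. These tilings are not smooth. The only earlier proof of the smooth covering theorem that I know is the one in [4].

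That proof builds renormings by infimal convolution, obtains their smoothness by duality, and estimates the size of their flat faces. It then runs an induction with five simultaneous hypotheses. At each stage it needs a uniform separation estimate and a description of the singular points, in order to show that the region already covered is closed.

**What is new.** We replace the induction by the explicit partition (3) below. Its pieces are defined before any covering body is chosen, and the bodies used for a piece fill that piece exactly. Bodies from different pieces are therefore automatically disjoint, and no separation estimates, singular points or duality are needed. The proof uses only finite-dimensional compactness and the implicit function theorem. It also improves Fréchet smoothness to $C^\infty$ smoothness.

We keep from [4] the idea of attaching bodies to finite sets $F\subset\Gamma$, with a thickness outside $F$ that decreases to a positive limit as $|F|$ grows. Summing a convex function that vanishes near zero over the coordinates is the classical device behind Kuiper's smooth norm on $c_0$; see [1].

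Section 2 is the entire proof of Theorem 1.

## 2. Proof of Theorem 1

Let $X=c_0(\Gamma)$. The letters $E,F,G$ denote finite subsets of $\Gamma$, possibly empty. We identify $\mathbb R^F$ with the vectors supported in $F$. We write $P_F\colon X\to\mathbb R^F$ for the coordinate projection and $|u|$ for the Euclidean norm of $u\in\mathbb R^F$.

For $n\ge0$ put $r_n=1+2^{-n}$, and choose an even convex $C^\infty$ function $\varphi_n\colon\mathbb R\to[0,\infty)$ with

$$
\varphi_n(t)=0\quad\text{if }|t|\le r_{n+1},
\qquad
\varphi_n(t)>1\quad\text{if }|t|>r_n. \tag{1}
$$

For example, take $\varphi_n(t)=h(|t|-r_{n+1})/h(r_n-r_{n+1})$, where $h(t)=\int_0^t e^{-1/s}\,ds$ for $t>0$ and $h(t)=0$ otherwise. Define

$$
\Phi_F(x)=\sum_{\gamma\notin F}\varphi_{|F|}(x_\gamma),
\qquad
K_F=\{x\in X:\Phi_F(x)\le1\}.
$$

On the ball of radius $1/2$ about $x$, only the finitely many $\gamma$ with $|x_\gamma|>1/2$ contribute to the sum. So $\Phi_F$ is even, convex and $C^\infty$, and $K_F$ is closed.

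If $x\in K_F$ and $\gamma\notin F$, then $|x_\gamma|\le r_{|F|}$ by (1). Since $r_{|F|}\le r_{|E|+1}$ for $E\subsetneq F$, we obtain the key fact:

$$
x\in K_F,\quad E\subsetneq F,\quad \gamma\notin F
\quad\Longrightarrow\quad
\varphi_{|E|}(x_\gamma)=0. \tag{2}
$$

### Step 1. A partition into cylinders

We claim that $X$ is the disjoint union of the sets

$$
D_F=K_F\setminus\bigcup_{E\subsetneq F}K_E. \tag{3}
$$

Each $x$ lies in some $K_F$, for instance with $F=\{\gamma:|x_\gamma|>1\}$. Choosing an inclusion-minimal $F$ with $x\in K_F$ gives $x\in D_F$.

Suppose that $x\in D_F\cap D_G$ with $F\ne G$. By (3), neither of $F,G$ contains the other, so $E=F\cap G$ is a proper subset of both. Each $\gamma\notin E$ lies outside $F$ or outside $G$, so (2) gives $\Phi_E(x)=0$. Hence $x\in K_E$, contradicting $x\in D_F$. This proves the claim.

Moreover, (2) shows that $\Phi_E(x)=\Phi_E(P_Fx)$ whenever $x\in K_F$ and $E\subsetneq F$. Therefore

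$$
D_F=\{x\in K_F:P_Fx\in U_F\},
\qquad\text{where}\qquad
U_F=\mathbb R^F\setminus\bigcup_{E\subsetneq F}K_E. \tag{4}
$$

The last union is finite, so $U_F$ is open in $\mathbb R^F$.

### Step 2. Filling each cylinder

We cover $D_\emptyset=K_\emptyset$ by the single set $K_\emptyset$. Now fix $F\neq\emptyset$, and note that $0\notin U_F$.

First, $U_F$ can be covered by Euclidean balls, with centres $c_i$ and radii $s_i\in(0,1]$, whose closed doubles

$$
Q_i=\{u\in\mathbb R^F:|u-c_i|\le 2s_i\}
$$

lie in $U_F$ and form a star-finite family. This is the usual exhaustion argument. The function $g(u)=|u|+1/\operatorname{dist}(u,\mathbb R^F\setminus U_F)$ is continuous on $U_F$ and has compact sublevel sets. For each integer $k\ge0$, cover the compact set $\{k\le g\le k+1\}$ by finitely many balls of radius at most $1$ whose closed doubles lie in the open set $\{k-1<g<k+2\}$. Doubles chosen for $k$ and $l$ can meet only if $|k-l|\le2$.

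Now put

$$
B_i=\bigl\{x\in X:\ \Phi_F(x)+\varphi_0\bigl(|P_Fx-c_i|/s_i\bigr)\le1\bigr\}.
$$

Since $\varphi_0=0$ on $[0,1]$ and $\varphi_0>1$ on $(2,\infty)$,

$$
\{x\in K_F:|P_Fx-c_i|\le s_i\}
\ \subset\ B_i\ \subset\
\{x\in K_F:P_Fx\in Q_i\}. \tag{5}
$$

By (4) and (5), $\bigcup_iB_i=D_F$. Also, $B_i$ can meet $B_j$ only if $Q_i$ meets $Q_j$, so the $B_i$ form a star-finite family. Since the sets $D_F$ partition $X$, these families together with $K_\emptyset$ form a star-finite covering of $X$.

### Step 3. The members are smooth symmetric bodies

The function $\Phi_F$ ignores the coordinates in $F$. So each member of the covering is a translate of a set $\{\Psi\le1\}$, where

$$
\Psi=\Phi_\emptyset
\qquad\text{or}\qquad
\Psi(y)=\Phi_F(y)+\varphi_0(|P_Fy|/s_i).
$$

In both cases $\Psi$ is even, convex and $C^\infty$, with $\Psi(0)=0$. Here we use that $\varphi_0$ is nondecreasing on $[0,\infty)$ and vanishes near $0$. By (1), $\Psi(y)\le1$ implies $\|y\|_\infty\le2$. Thus $\{\Psi\le1\}$ is a symmetric body of diameter at most $4$.

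Let $p$ be its Minkowski functional. For $y\ne0$, the number $p(y)$ is the unique $t>0$ with $\Psi(y/t)=1$. At $z=y/p(y)$, convexity gives $\Psi'(z)z\ge\Psi(z)-\Psi(0)=1$. Hence $\partial_t\Psi(y/t)\neq0$ at $t=p(y)$, and the implicit function theorem shows that $p$ is $C^\infty$ on $X\setminus\{0\}$. $\blacksquare$

## 3. A complement: the non-existence theorem

This section is independent of Section 2. Balls are closed and have positive radius, and $B_X$ and $S_X$ denote the unit ball and the unit sphere.

**Theorem 2.** *Suppose that an infinite-dimensional Banach space $X$ has a star-finite covering by balls. Then there are $x\in S_X$ and pairwise disjoint balls $B(c_n,1)$, $n\geq1$, all disjoint from $B_X$, such that $\operatorname{dist}(x,B(c_n,1))\to0$.*

The conclusion directly contradicts the property called $(\mathcal I_{\aleph_0})$ in [4], so this recovers [4, Theorem 3.5]. Part (a) below follows the idea of [4, Lemma 2.8]. Baire arguments like that in (b) are used for countable coverings in [4] and in [3, Proposition 3.6]. We apply Baire's theorem to unions of large balls rather than to individual balls, which removes the separable reduction of [4].

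*Proof.* Each point lies in only finitely many members of the covering, so Zorn's lemma gives a minimal subcovering $\mathcal B$. Let $S$ be the closed set of points each of whose neighbourhoods meets infinitely many members of $\mathcal B$.

(a) *Every $B\in\mathcal B$ meets $S$.* By minimality, some $p\in B$ lies in no other member. For each of the finitely many other members $C$ that meet $B$, choose $f_C\in X^*$ with $f_C(p)<\inf f_C(C)$. Take $v\ne0$ in the intersection of the kernels of these functionals.

The line $p+\mathbb Rv$ misses every such $C$. It therefore contains a point $z\in\partial B$ lying in no other member. If $z\notin S$, then, since the members are closed, some neighbourhood of $z$ meets only $B$. That neighbourhood lies in $B$, contradicting $z\in\partial B$.

(b) *For some $m$, the family $\mathcal B_m$ of members of radius at least $1/m$ is not locally finite.* Suppose otherwise. Then the sets $\bigcup\mathcal B_m$ are closed, and they cover the nonempty complete metric space $S$. By Baire's theorem, there are $m$, a point $z\in S$ and a neighbourhood $V$ of $z$ with $S\cap V\subset\bigcup\mathcal B_m$. After shrinking $V$, we have

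$$
S\cap V\subset C_1\cup\dots\cup C_k
$$

for finitely many $C_j\in\mathcal B_m$.

Since $z\in S$ and every $\mathcal B_l$ is locally finite, there are distinct members whose radii and distances from $z$ both tend to $0$. Infinitely many of them lie in $V$. By (a), each of these meets some $C_j$, contradicting star-finiteness.

(c) By (b), there are a point $x$ and distinct balls $B_n\in\mathcal B_m$, $n\geq1$, with $\operatorname{dist}(x,B_n)\to0$. Choose $B_0\in\mathcal B$ containing $x$. By star-finiteness, we may pass to a subsequence so that $B_0,B_1,\dots$ are pairwise disjoint.

Their radii are at least some $\rho>0$, so each is a union of balls of radius $\rho$. We may thus replace them by sub-balls of radius $\rho$, keeping $x\in B_0$ and $\operatorname{dist}(x,B_n)\to0$. Necessarily $x\in\partial B_0$. Translate and rescale so that $B_0=B_X$. $\blacksquare$

We also recover all the geometric criteria of [4, Corollary 3.11].

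**Corollary 3.** *An infinite-dimensional Banach space $X$ has no star-finite covering by balls if any of the following holds.*

1. *Kottman's constant $\sup\{\inf_{n\ne m}\|y_n-y_m\|:(y_n)\subset S_X\}$ is less than $2$.*
2. *For each $x\in S_X$ there is $\delta>0$ such that either*
   - *the set $\{y\in S_X:\|x+y\|\ge2-\delta\}$ has diameter less than $2$, or*
   - *the norm has a Fréchet derivative $f_x$ at $x$, and $\{y\in B_X:f_x(y)>1-\delta\}$ has diameter less than $2$.*
3. *There is $\varepsilon>0$ such that, for each $a$ in a dense subset of $S_X$, some $f_a\in S_{X^*}$ satisfies*
$$
\|h\|\le\varepsilon,\quad f_a(h)\ge\|h\|/7
\quad\Longrightarrow\quad a-h\in B_X.
$$

The first alternative in condition 2 holds at LUR points, and the second at Fréchet smooth strongly exposed points. Uniform Fréchet smoothness implies condition 3, because it gives $\|a-h\|\le1-f_a(h)+\|h\|/7$ for small $h$, uniformly in $a$.

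*Proof.* Suppose there is such a covering. Take $x$ and $c_n$ from Theorem 2. Then $\|c_n\|>2$, $\|c_n-c_m\|>2$ for $n\ne m$, and $\|c_n-x\|\to1$. So the unit vectors $y_n=(c_n-x)/\|c_n-x\|$ satisfy

$$
\|x+y_n\|\to2,
\qquad
\|y_n-y_m\|\to2\quad(n,m\to\infty,\ n\ne m). \tag{6}
$$

This excludes condition 1 and the first alternative of condition 2 at $x$.

For the second alternative, choose $g_n\in S_{X^*}$ with $g_n(x+y_n)=\|x+y_n\|$. Then $g_n(x)\to1$ and $g_n(y_n)\to1$. Šmulyan's lemma states that, at a point $x$ of Fréchet differentiability, $g_n(x)\to1$ forces $\|g_n-f_x\|\to0$. Hence $f_x(y_n)\to1$, and by (6) the slice has diameter $2$.

Finally, assume condition 3, and take any three points $a,b,c$ of the dense set. Since

$$
2f_a=(f_a+f_b)+(f_a+f_c)-(f_b+f_c),
$$

we may relabel them so that $\|f_a+f_b\|\ge2/3$. For $|s|\le1$,

$$
\bigl\|\tfrac{1+s}2f_a+\tfrac{1-s}2f_b\bigr\|
\ge\max\{|s|,\tfrac13-|s|\}\ge\tfrac16>0.16.
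$$

Weak\* separation of the segment $[f_a,f_b]$ from $0.16\,B_{X^*}$ gives $h\in S_X$ with $f_a(h),f_b(h)>0.16$. The vector $h'=h-(a-b)/200$ has $\|h'\|\le1.01$ and $f_a(h')>0.15>\|h'\|/7$. So both $a-\frac\varepsilon2h'$ and $b-\frac\varepsilon2h$ lie in $B_X$. Subtracting gives

$$
(1+\varepsilon/400)\,\|a-b\|\le2.
$$

But by (6) and density, we can choose $a,b,c$ with all mutual distances arbitrarily close to $2$, a contradiction. $\blacksquare$
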